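# Species trees are recoverable in polynomial time at every constant rate of horizontal gene transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Roch showed that a species tree can be recovered from unrooted gene tree topologies when the rate of horizontal transfer is a sufficiently small constant. They left reconstruction at higher rates open. We remove the bound on the rate. For any uniform rate $\lambda$ and edge lengths at most $\tau$, we recover the species tree from $n^{O(1+\lambda\tau)}$ unrooted topologies in polynomial time. No lower bound on edge lengths is needed. For large $\lambda\tau$, the exponent is optimal up to a constant factor. When each edge has its own unknown, arbitrarily large rate, we prove that rooted gene tree topologies identify the unrooted species tree, with no genericity assumption.

## 1. Model and results

### The model

A *species tree* $T$ is a rooted binary tree with leaf set $[n]$, positive edge lengths, and all leaves at age $0$. Unrelated vertices may have equal ages. An edge whose endpoints have ages $s<s'$ is *alive* on $[s,s')$. Let $B_t$ be the set of edges alive at age $t$, and let $K_t=|B_t|$. Above the root there is a single edge.

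Each edge $e$ has a transfer rate $\lambda(e)>0$. For each ordered pair $e,f\in B_t$, *arrows* from the recipient $e$ to the donor $f$ appear as independent Poisson processes of rate $\lambda(e)/K_t$. A *lineage* moves up the tree and follows every arrow whose recipient end it meets. Lineages merge when they meet. The *gene tree* is the genealogy of the lineages started at the leaves. Different genes are independent.

This is the model of [RS, DR], read backwards in time. Arrows with $e=f$ have no effect. Forbidding them multiplies all rates at age $t$ by $K_t/(K_t-1)$, which changes only constants below.

The rate is *uniform* if all edges alive at age $t$ have the same rate $\lambda(t)>0$, which may depend on $t$. Constant $\lambda$ gives the standard model of Linz, Radtke and von Haeseler [LRH]. For a uniform rate and root age $H$, put
$$M=\int_0^H\lambda(t)\,dt .$$

### Previous results

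Roch and Snir [RS] recovered the species tree from $O(\log n)$ genes at rates $O(1/\log n)$.

Daskalakis and Roch [DR, Theorem 1] obtained the best finite-sample guarantee I know of. Suppose edge lengths lie between two positive constants and all rates are below a *sufficiently small* constant. Then $O(\log n)$ unrooted gene tree topologies suffice. This holds even for *$\epsilon$-contractions*, in which an arbitrary set of gene tree edges of length at most a small $\epsilon$ has been contracted.

They also proved a lower bound of order $n^{1/6}$ at large rates, using an example whose rate is zero outside two subtrees. For large rates they had no algorithm, even with infinitely many genes, and they posed identifiability as an open problem. One obstacle is that majority voting on small subtrees can be inconsistent, as Steel, Linz, Huson and Sanderson [SLHS] showed for triples.

Later work concerns identifiability. Olds and Sullivant [OS] prove generic identifiability from site patterns when transfers occur only between sibling edges. Kubatko, Linz and Wicke [KLW] analyse the standard model on two and three taxa. They report that identifiability of the topology in that model extends to trees of any size, citing Corollary 3.2.1 of their reference [32]. I have not been able to consult that work, and I claim no novelty for identifiability alone at a uniform rate.

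### New results

**Theorem 1 (reconstruction at every rate).** There is an algorithm that takes $N$ unrooted gene tree topologies and $\gamma\in(0,1)$, runs in time polynomial in $n$ and $N$, and has the following guarantee. For every species tree and every uniform rate, it returns the unrooted species tree topology with probability at least $1-\gamma$, provided
$$N\ \ge\ n^{16}e^{16M}\ln(2n^4/\gamma).$$
The algorithm is not given the rate, the speciation times, or $M$.

Some leaf is within $\log_2 n$ edges of the root. So for **any** constant rate $\lambda$ and edge lengths at most $\tau$, we have $M\le\lambda\tau\log_2 n$, and
$$N=O\big(n^{16+24\lambda\tau}\log n\big)$$
genes suffice for failure probability $1/\mathrm{poly}(n)$. The bound does not involve the shortest edge. It is therefore also polynomial for Yule trees with a constant birth rate, whose height is $O(\log n)$ with high probability.

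Compared with [DR], Theorem 1 uses more genes and requires uncontracted topologies. At large rates both changes are necessary.

**Theorem 2 (lower bounds).** Let $n\ge4$ be a power of two. There are two complete binary species trees, with all edges of length $\tau$ and different unrooted topologies, for which the following hold at constant uniform rate $\lambda$.

* **(a)** Any test that is correct with probability at least $3/4$ on both trees needs $N\ge (n/2)^{0.03\lfloor\lambda\tau\rfloor-1}$ genes, even if the gene trees are rooted and dated.
* **(b)** Let $\epsilon>0$ and measure gene tree lengths in time. If $\lambda\ge\lambda_0(\epsilon,\tau)$, the two gene trees can be coupled so that they always have a common $\epsilon$-contraction. Hence no number of $\epsilon$-contractions suffices.

Thus, for large $\lambda\tau$, the optimal number of genes is $n^{\Theta(\lambda\tau)}$.

**Theorem 3 (arbitrary edge-dependent rates).** Consider two species trees on $[n]$, each with arbitrary positive rates on its edges. If they give the same law of the rooted gene tree topology, then they have the same unrooted topology. The position of the root is not identifiable in general.

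Theorem 3 answers the identifiability question of [DR] for rooted gene trees.

**Scope.** Theorem 1 assumes a uniform rate, whereas [DR] allows small unequal rates. Theorem 3 allows all positive rates, but it uses rooted gene trees and gives no polynomial bound. I do not settle the case of unrooted gene trees with large unequal rates. At small rates, the $O(\log n)$ bound of [DR] remains better.

The algorithm picks cherries, as in [DR]. Linear differential equations for topology probabilities were used on four taxa in [SLHS]. The main new step is to invert such equations through all $n$ unknown speciation times with only polynomial loss of accuracy.

## 2. Proof of Theorem 1

Assume $n\ge4$. Replace the age $t$ by $\int_0^t\lambda$. Each lineage now jumps at rate $1$ to a uniform element of $B_t$, and the root has age $M$.

### 2.1 The quartet equation

When working at age $t$, we identify a leaf with its ancestral edge in $B_t$. A set of leaves is *separated at $t$* if these edges are distinct. It *covers* $B_t$ if every edge of $B_t$ occurs among them.

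The unrooted topology of four lineages is decided by their first merger. For a tuple $x=(x_1,x_2,x_3,x_4)$ of distinct edges of $B_t$, define
$$p_t(x)=\Pr\big[\text{the lineages started at }x\text{ at age }t\text{ do not form }x_1x_2|x_3x_4\big].$$
We extend any function on distinct 4-tuples to tuples with exactly one coincidence. Its value there is $0$ if $x_1=x_2$ or $x_3=x_4$, and $1$ otherwise.

Write $x^{i\to y}$ for $x$ with its $i$th entry replaced by $y$. For a finite set $S$, define the affine operator
$$\mathcal L_S f(x)=\sum_{i=1}^4\Big(\frac1{|S|}\sum_{y\in S}f(x^{i\to y})-f(x)\Big).$$
Let $\|\cdot\|_S$ be the maximum norm over distinct 4-tuples from $S$. Then
$$\|\mathcal L_Sf-\mathcal L_Sf'\|_S\le8\|f-f'\|_S. \tag{1}$$

If four leaves $x$ are separated at $t'\ge t$, then
$$p_{t'}(x)=p_t(x)-\int_t^{t'}\mathcal L_{B_s}p_s(x)\,ds. \tag{2}$$
Between speciation ages, this is Kolmogorov's backward equation. Across a speciation age, $p_s(x)$ is continuous, because the four leaves stay separated and a jump in a vanishing interval has vanishing probability. In particular,
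$$|p_{t'}(x)-p_t(x)|\le4(t'-t). \tag{3}$$

If $S$ is separated at $s$, the uniform laws on $S$ and $B_s$ are at total variation distance $1-|S|/K_s$. Since $0\le p_s\le1$,
$$\|\mathcal L_{B_s}p_s-\mathcal L_Sp_s\|_S\le4\,(1-|S|/K_s). \tag{4}$$

### 2.2 Detecting a speciation

**Lemma 4.** Suppose four leaves are separated at $t$ but not at $t+\delta$. Then the lineages started on their edges at age $t$ form the species tree quartet with probability at least $1-4\delta$.

*Proof.* With probability at least $e^{-4\delta}$, none of them jumps before $t+\delta$. They then follow $T$ up to their first merger. ∎

The next lemma is a converse. Its constant is absolute, however many speciations occur in the interval.

**Lemma 5.** Let $S$ be separated at $t$, and let $t'=t+\delta$ with $\delta>0$. Suppose that $K_{t'}\ge4$, that $S$ covers $B_{t'}$, and that $a,b\in S$ are separated at $t'$. Then there are distinct $c,d\in S\setminus\{a,b\}$ with
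$$p_t(a,b,c,d)\ge\tfrac43\,\delta e^{-4\delta}.$$

*Proof.* Choose $s$ uniformly in $[t,t']$ and then an edge uniformly in $B_s$. Let $\mu$ be the law of its ancestor in $B_{t'}$.

Let $x=(a,b,c,d)$ be separated at $t'$. The total jump rate of its lineages is at most $4$. Keeping only the histories with exactly one jump in $[t,t']$ gives
$$p_t(x)\ge\delta e^{-4\delta}\,\Sigma(c,d),\qquad \Sigma(c,d)=\sum_{i=1}^4\sum_{y\in B_{t'}}\mu(y)\,p_{t'}(x^{i\to y}).$$
Here, if $y$ is the edge of another lineage, the jumping lineage has merged with that one and no other merger has occurred. So the extended value of $p_{t'}$ is the correct one.

Put $R=B_{t'}\setminus\{a,b\}$, so that $|R|\ge2$. Since $S$ covers $B_{t'}$, it suffices to find distinct $c,d\in R$ with $\Sigma(c,d)\ge4/3$.

Let $m=\mu(\{a,b\})$. For any $c,d$, the terms with $i\in\{3,4\}$ and $y\in\{a,b\}$ contribute $2m$. This settles the case $m=1$.

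Otherwise, draw $Y,C,D$ independently from $\mu$ conditioned on $R$. Put $D'=D$ if $D\ne C$, and otherwise let $D'$ be a fixed element of $R\setminus\{C\}$. We claim that
$$\mathbb E\,p_{t'}(Y,b,C,D')\ge\tfrac23 .$$
Condition on the multiset $\{Y,C,D\}$ and use exchangeability.

* If the three are distinct, the quartet pairs $b$ with exactly one of them. The conditional mean is $2/3$.
* If exactly two are equal, then with probability $2/3$ we have $C\ne D$ and $Y\in\{C,D\}$. The value is then $1$.
* If all three are equal, then $Y=C$ and the value is $1$.

This proves the claim. The same bound holds for $p_{t'}(a,Y,C,D')$. Hence
$$\mathbb E\,\Sigma(C,D')\ge2m+\tfrac43(1-m)\ge\tfrac43 .\qquad∎$$

### 2.3 The algorithm

Set
$$\eta=\sqrt{2\ln(2n^4/\gamma)/N},\qquad h=\eta/8,\qquad \theta(t,k)=\eta\,e^{8t}(n/k)^8 .$$
Start with $t=0$ and $S=[n]$. Let $\hat p(a,b,c,d)$ be the fraction of gene trees that do not display $ab|cd$.

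While $|S|\ge4$, put $\theta=\theta(t,|S|)$, abort if $\theta>10^{-4}$, and otherwise do one of the following.

* **Delete.** If some distinct $a,b\in S$ satisfy $\hat p(a,b,c,d)\le\frac32\theta$ for all distinct $c,d\in S\setminus\{a,b\}$, record $(a,b)$ and remove $b$ from $S$.
* **Advance.** If there is no such pair, replace $\hat p$ by $\hat p-h\mathcal L_S\hat p$ and $t$ by $t+h$.

Finally, take the unrooted tree on the three remaining leaves. Reinsert the deleted leaves in reverse order, attaching each $b$ to the pendant edge of its recorded partner $a$.

There are fewer than $n$ deletions. The abort rule limits the number of advances to $O(1+\sqrt N\log N)$. Each iteration takes $O(n^5)$ arithmetic operations.

### 2.4 Correctness

By Hoeffding's inequality and a union bound, the initial estimate satisfies $\|\hat p-p_0\|_{[n]}\le\eta/2$ with probability at least $1-\gamma$. Assume this from now on. The hypothesis on $N$ gives
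$$\theta(t,k)\le\sqrt2\cdot4^{-8}<10^{-4}\qquad(t\le M,\ k\ge4). \tag{5}$$

Let $(a_j,b_j)$ be the pair recorded when $|S|$ drops from $j$ to $j-1$. Let $t_j$ be the value of $t$ at that moment, and put $\delta_j=2\theta(t_j,j)$. We prove the following invariants by induction over the iterations.

* **(I)** $S$ is separated at $t$.
* **(II)** For each deletion so far, at age $t_j+\delta_j$ either $a_j,b_j$ are not separated or at most three edges are alive.
* **(III)** For each deletion so far, $a_j,b_j$ form a cherry of the unrooted species tree restricted to the $j$ leaves then in $S$.

They hold initially. Suppose they have held up to the start of an iteration with $|S|=k\ge4$. By (I) we have $t<M$, so by (5) the algorithm does not abort.

**Step 1: deletions are only slightly early.** The numbers $t_j+\delta_j$ increase as $j$ decreases. Suppose $j>k$, $s\ge t_j+\delta_j$ and $K_s\ge4$. By (II), each of $b_n,\dots,b_j$ shares its edge at age $s$ with its partner. Therefore
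$$\text{the }j-1\text{ leaves left after deleting }b_j\text{ cover }B_s. \tag{6}$$
In particular, $K_s\le j-1$ for all $s\ge t_j+\delta_j$.

For $s\in[0,t)$, let $k(s)$ be the size of $S$ during the advance whose interval $[u,u+h)$ contains $s$. By (I), $k(s)\le K_s$. If $k(s)<j\le K_s$, then $t_j\le s<t_j+\delta_j$. Hence
$$1-\frac{k(s)}{K_s}\ \le\sum_{j=k(s)+1}^{K_s}\frac1j\ \le\sum_{j=k+1}^n\frac1j\,\mathbf 1\{t_j\le s<t_j+\delta_j\}. \tag{7}$$

**Step 2: the error is at most $\theta$.** Let $E=\|\hat p-p_t\|_S$. A deletion does not increase $E$. By (2), the error after an advance from $u$ to $u+h$ is
$$(\hat p-p_u)-h(\mathcal L_S\hat p-\mathcal L_Sp_u)+\int_u^{u+h}(\mathcal L_Sp_s-\mathcal L_Sp_u)\,ds+\int_u^{u+h}(\mathcal L_{B_s}p_s-\mathcal L_Sp_s)\,ds .$$
By (1), (3) and (4),
$$E_{\rm new}\le e^{8h}E_{\rm old}+16h^2+4\int_u^{u+h}\Big(1-\frac{k(s)}{K_s}\Big)ds .$$
Iterating this bound and using (7),
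$$
\begin{aligned}
e^{-8t}E&\le\frac\eta2+\int_0^te^{-8s}\Big[16h+4\Big(1-\frac{k(s)}{K_s}\Big)\Big]ds\\
&\le\frac\eta2+2h+\sum_{j=k+1}^n\frac{4e^{-8t_j}\delta_j}{j}\\
&=\frac{3\eta}4+\eta\,n^8\sum_{j=k+1}^n\frac8{j^9}\ \le\ \eta\,(n/k)^8-\frac\eta4 .
\end{aligned}
$$
The last inequality uses $\sum_{j=k+1}^n8j^{-9}\le k^{-8}-n^{-8}$. Thus $E\le\theta(t,k)=\theta$.

The spare $\eta/4$ allows every update to be rounded to within $h^2$. So $O(\log(nN))$ bits of precision suffice.

**Step 3: an advance preserves the invariants.** Only (I) needs checking. Suppose $S$ is not separated at $t+h$, and let $a,b\in S$ have the youngest common ancestor. Then $ab|cd$ is the species quartet for all other $c,d\in S$. Lemma 4 gives $p_t(a,b,c,d)\le4h\le\theta/2$. By Step 2 the pair passes the deletion test, so the algorithm would not have advanced.

**Step 4: a deletion preserves the invariants.** Invariant (I) is clear. If $(a,b)$ passes the test, Step 2 gives
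$$p_t(a,b,c,d)\le\tfrac52\theta\quad\text{for all distinct }c,d\in S\setminus\{a,b\}. \tag{8}$$

Put $\delta=2\theta$. Suppose (II) fails, so that $a,b$ are separated at $t+\delta$ and $K_{t+\delta}\ge4$. The set $S$ covers $B_{t+\delta}$: this is trivial if $k=n$, and otherwise follows from (6) with $j=k+1$. Lemma 5 now gives $c,d$ with
$$p_t(a,b,c,d)\ge\tfrac83\theta e^{-8\theta}>\tfrac52\theta ,$$
contradicting (8). This proves (II).

By (II), no set $\{a,b,c,d\}\subseteq S$ of four leaves is separated at $t+\delta$. If its species quartet were not $ab|cd$, Lemma 4 would give $p_t(a,b,c,d)\ge1-8\theta$, again contradicting (8). So $ab|cd$ holds for all $c,d$, which is (III).

The induction is complete. The algorithm never aborts, so it ends with three leaves. By (III), the reinsertions rebuild the unrooted species tree. ∎

## 3. Proof of Theorem 2

We first record a fact that is also used in Section 4. It is the quartet analogue of [SLHS, Proposition 4].

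**Lemma 6.** Let $n=4$, with arbitrary rates. Let $q>0$ be the probability that no arrow joins distinct edges below the youngest speciation. The gene tree has the species quartet with probability $(1+2q)/3$, and each other quartet with probability $(1-q)/3$.

*Proof.* If there is no such arrow, the quartet is that of the species tree. Otherwise the youngest such arrow decides the quartet. Given its recipient, its donor is uniform on the other three edges, so the quartet is uniform. ∎

Let $T$ be the complete binary tree with $n=2^r$ leaves. Let $A_1,\dots,A_4$ be its four subtrees at depth two, each including its stem edge, with $A_1,A_2$ siblings. Let $\sigma$ exchange $A_2$ and $A_3$ by an age-preserving isomorphism. Let $T'$ be $T$ with its leaves relabelled by $\sigma$. If $G$ is a gene tree of $T$, then the relabelled tree $\sigma G$ has the law of a gene tree of $T'$.

### Part (a)

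Exchanging two subtrees and cutting them off by transfers is the idea of [DR, Theorem 3]. At a uniform rate, lineages also enter these subtrees from outside, so we need a stronger kind of cut.

Rescale time so that the rate is $1$. On each edge of $A_2$, fix $\ell=\lfloor\lambda\tau\rfloor$ disjoint open segments of length $1$. Call such a segment $I$ a *barrier* if

* $I\cup\sigma I$ contains no donor end of an arrow, and
* each of $I$ and $\sigma I$ contains a recipient end.

No lineage reaches the top of a barrier $I$ or of $\sigma I$. Indeed, it can enter only from below, and it leaves at the first recipient end.

At least four edges are alive at these ages. So a segment is a barrier with probability at least
$$e^{-2}(1-e^{-1/2})^2>1-2^{-0.03}.$$
The $(r-1)\ell$ segments above a given leaf of $A_2$ occupy disjoint age intervals, so their barrier events are independent. Let $\mathcal E$ be the event that every leaf of $A_2$ lies below a barrier. Then
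$$\Pr[\mathcal E^c]\le\frac n4\,(n/2)^{-0.03\ell}.$$

Partition $\mathcal E$ into events $\mathcal E_Z$, where $Z$ is the set of barriers that have no barrier above them. For fixed $Z$, let $\sigma_Z$ act as $\sigma$ on all points in or below the segments of $Z\cup\sigma Z$, and as the identity elsewhere. Apply $\sigma_Z$ to both ends of every arrow. This transformation has three properties.

1. It preserves the law of the arrows. At each age it permutes the living edges, and all ordered pairs have the same intensity.
2. It maps $\mathcal E_Z$ onto itself. Segments in $Z$ remain barriers, and arrow ends in higher segments do not move.
3. On $\mathcal E_Z$, it changes the dated gene tree $G$ into $\sigma G$. The map $\sigma_Z$ commutes with upward motion except at the tops of the segments of $Z\cup\sigma Z$, which no lineage reaches along those segments. So it carries the lineage of each leaf $a$ to the lineage of $\sigma a$.

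Hence the law of $G$ restricted to $\mathcal E$ is $\sigma$-invariant. The two gene tree laws are therefore within total variation distance $\Pr[\mathcal E^c]$. A test with success probability $3/4$ on both trees requires $N\Pr[\mathcal E^c]\ge1/2$, which gives (a). ∎

### Part (b)

Use the original time scale. Below age $s=(r-2)\tau$, the trees $T$ and $T'$ are the same labelled forest. Use the same arrows there.

In each tree, consider the genealogy of four lineages started on the four edges alive at age $s$. Lemma 6 applies with $q=e^{-3\lambda\tau}$. During the next $\tau$ time units, mergers occur at rate at least $\lambda/2$ until one lineage remains. So, as $\lambda\to\infty$, the internal edge of this quartet has length at most $\epsilon$ with probability tending to $1$.

For $\lambda\ge\lambda_0(\epsilon,\tau)$, the event "the quartet is the species quartet and its internal edge has length at most $\epsilon$" thus has probability at least $q$ in each model. Couple mass $q$ of these two events together. In both models, the remaining mass gives weight $(1-q)/3$ to each topology. Couple it so that the topologies agree.

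If at most three of the four edges carry a lineage from the leaves, the two unrooted gene tree topologies are equal. Otherwise they are either equal, or become equal once the short internal edge of the quartet is contracted in each. ∎

## 4. Proof of Theorem 3

All trees in this section are rooted. A *cherry* is a pair of sibling leaves. We write $G-i$ for $G$ with leaf $i$ removed. For a function $\nu$ on the trees that miss exactly one leaf, define
$$\partial\nu(G)=\sum_{i\text{ in a cherry of }G}\nu(G-i).$$

The plan is to show that the gene tree law determines the transfer process below the youngest speciation. We can then remove that part of the tree and use induction.

### 4.1 Reduction to the youngest epoch

Let $s$ be the youngest speciation age. Put $x_i=s\lambda_i/n>0$, where $\lambda_i$ is the rate on the pendant edge of leaf $i$. Let $P$ be the law of the gene tree topology. Let $Q$ be its law given that there is no arrow below age $s$.

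Going forwards in time from age $s$, an arrow with recipient $i$ and donor $j\ne i$ removes leaf $i$ and reinserts it as the sibling of $j$. Let $R_{ij}$ be the induced linear map on measures. Then
$$P=e^LQ,\qquad L=\sum_ix_i\sum_{j\ne i}(R_{ij}-I).$$

Any tree can be built by inserting its leaves one at a time, each as the sibling of an earlier leaf. So this Markov chain is irreducible, and $e^{uL}$ has positive entries for $u>0$. In particular, every gene tree law has full support. In contrast, some pair is almost surely a cherry under $Q$.

**Proposition 7.** Let $n\ge5$, and let $L,L'$ be defined by positive vectors $x,x'$. Let $Q,Q'$ be laws under which pairs $\alpha,\beta$, respectively, are almost surely cherries. If $e^LQ=e^{L'}Q'$, then $x=x'$ and $Q=Q'$.

*Proof of Theorem 3 from Proposition 7.* We use induction on $n$. The case $n\le3$ is trivial, and $n=4$ follows from Lemma 6.

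For $n\ge5$, the proposition shows that $P$ determines $Q$. Let $\tilde T$ be the species tree truncated at age $s$. It has $K_s$ leaves, where $3\le K_s<n$ because $K_s\ge n/2$. A sample from $Q$ is a gene tree of $\tilde T$ in which each speciation vertex of age $s$ is expanded into its cherry.

The gene tree law of $\tilde T$ has full support. So the almost sure cherries of $Q$ are exactly the pairs whose parent has age $s$. Thus $Q$ determines these pairs and the gene tree law of $\tilde T$. By induction it determines the unrooted topology of $\tilde T$, and hence that of $T$.

For the claim about the root, take the species tree $((a,b),c)$ with $x_a:x_b:x_c=1:1:7$ and $2(x_a+x_b+x_c)=\ln4$. The gene tree has cherry $ab$ with probability $\frac14+\frac34\cdot\frac19=\frac13$. By symmetry in $a,b$, its law is uniform. After relabelling, all three rooted species trees produce this same law. ∎

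### 4.2 A lemma on trees with at most five leaves

A word $w_1w_2\cdots w_m$ denotes the caterpillar $(\cdots((w_1,w_2),w_3),\dots,w_m)$. More generally, for a tree $F$ and a word $w$, the tree $Fw$ is obtained by attaching the letters of $w$ successively above the root of $F$. In this section, $F|F'$ denotes the tree whose root has subtrees $F$ and $F'$.

Fix pairs $\alpha,\beta$, possibly equal, and call them *special*. Call a function $g$ on trees *admissible* if

* $g(G)\ge0$ whenever $\alpha$ is not a cherry of $G$, and
* $g(G)\le0$ whenever $\beta$ is not a cherry of $G$.

In particular, $g$ vanishes on trees with no special cherry.

**Lemma 8.** Let $\nu$ be a function on the trees whose leaf set is $Y$ minus one element. Suppose $g=\partial\nu$ is admissible on the trees with leaf set $Y$. Then $\nu=0$ in each of these cases:

1. $|Y|=3$ and $Y$ contains no special pair;
2. $|Y|=4$, $\alpha\ne\beta$ and $Y\ne\alpha\cup\beta$;
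3. $|Y|=5$.

*Proof.* Let $w$ be a word listing $Y\setminus\{x,y,z\}$. Then $g(xyzw)=\nu(yzw)+\nu(xzw)$. Solving the three equations of this form gives
$$2\nu(xyw)=g(xzyw)+g(yzxw)-g(xyzw). \tag{9}$$
So if $g$ vanishes on caterpillars, then so does $\nu$. This proves case 1.

**Case 2.** For $Y=\{x,y,z,u\}$, put $\Gamma(xy)=g(xyzu)+g(xyuz)$. Substituting (9) into the four terms of $g(xy|zu)$ gives
$$2g(xy|zu)=\Gamma(xz)+\Gamma(xu)+\Gamma(yz)+\Gamma(yu)-\Gamma(xy)-\Gamma(zu). \tag{10}$$
The function $\Gamma$ vanishes on non-special pairs. Since $\alpha\ne\beta$, both summands of $\Gamma(\alpha)$ are at most $0$, and both summands of $\Gamma(\beta)$ are at least $0$. It therefore suffices to show that $\Gamma$ vanishes on the special pairs in $Y$.

If $Y$ contains exactly one special pair, apply (10) to a tree $xy|zu$ that splits it. The left side is $0$, and the right side is $\Gamma$ of that pair.

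If $Y$ contains both, they overlap, say $\alpha=ab$ and $\beta=ac$. With $d$ the fourth leaf,
$$0\ge2g(ab|cd)=\Gamma(\beta)-\Gamma(\alpha),$$
so both terms vanish.

**Case 3.** We use the identity
$$g(xyz|uv)=\nu(yz|uv)+\nu(xz|uv)+\nu(xyzv)+\nu(xyzu). \tag{11}$$
Appending a fixed last letter $v$ to a tree creates no new cherry. So (10) and case 2 also apply to the function $F\mapsto\nu(Fv)$, with leaf set $Y\setminus\{v\}$.

*First we show that $\nu$ vanishes on caterpillars.*

Suppose $\alpha=\beta$. By (9) we may assume $\alpha=ab\subseteq Y$. For an ordering $z,u,v$ of the other leaves, put $\phi(z,u,v)=\frac12g(abzuv)$. Applying (10) to $(az|bu)v$ gives $\phi(z,u,v)=-\phi(u,z,v)$.

Now apply (11) to $bzu|av$, $buz|av$ and $zub|av$, and evaluate the caterpillar terms by (9):
$$
\begin{aligned}
0&=\nu(zu|av)+\nu(bu|av)+\phi(z,u,v),\\
0&=\nu(zu|av)+\nu(bz|av)+\phi(u,z,v),\\
0&=\nu(bu|av)+\nu(bz|av).
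\end{aligned}
$$
Hence $\nu(bu|av)=-\phi(z,u,v)$. Exchanging $a$ with $b$ and $u$ with $v$ gives $\nu(av|bu)=-\phi(z,v,u)$. These are the same tree. So $\phi$ is symmetric in its last two arguments and antisymmetric in its first two, which forces $\phi=0$. Now (9) applies.

Suppose $\alpha\ne\beta$. By case 2, $\nu$ vanishes on caterpillars with last letter $v$ unless $Y\setminus\{v\}=\alpha\cup\beta$. The only remaining situation is $\alpha=ab$, $\beta=cd$, $Y=\{a,b,c,d,e\}$, with last letter $e$.

In the three equations (11) with $uv=ac$, the left sides and the caterpillar terms vanish. Thus $\nu(de|ac)=0$. Likewise $\nu(de|bc)=0$. Then (11) and (9) give
$$g(abc|de)=\nu(abce)=-\tfrac12\,g(abdce).$$
Both values of $g$ are at most $0$, so both vanish. By symmetry, $g$ vanishes on all four caterpillars that have a special cherry and last letter $e$. Again (9) applies.

*Next we show that $\nu$ vanishes on the trees $yz|uv$.* Identity (11) has become
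$$g(xyz|uv)=\nu(yz|uv)+\nu(xz|uv). \tag{12}$$
Call a pair $uv$ *null* if all three values $\nu(\,\cdot\,|uv)$ vanish. Let $uv$ be non-special, with complement $\{x,y,z\}$.

If the complement contains no special pair, the three equations (12) have left side $0$. So $uv$ is null.

Suppose the complement contains exactly one special pair, $xy$. Two of the equations have left side $0$, so the three values are equal up to sign. The pairs $xz$ and $yz$ are non-special. Their complements are $\{y,u,v\}$ and $\{x,u,v\}$. These cannot both contain a special pair, since the other special pair would then be $uv$. So $xz$ or $yz$ is null, and hence $uv$ is null.

Only the following values remain.

* If $\alpha=ab$ and $\beta=cd$ are disjoint, the value $\nu(ab|cd)$ remains. By (12), it equals both $g(aeb|cd)\ge0$ and $g(ced|ab)\le0$.
* If $\alpha=ab$ and $\beta=ac$, the values $\nu(ac|de)$ and $\nu(ab|de)$ remain. The first equals both $g(abc|de)\le0$ and $g(bde|ac)\ge0$. The second is symmetric.

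So these values vanish too. ∎

### 4.3 Proof of Proposition 7

Put $X=(n-1)\sum_ix_i$ and
$$W=\int_0^1e^{-X(1-u)}e^{uL}Q\,du .$$
This measure has full support. For a tree $F$ on a subset of $[n]$, let $W(F)>0$ be the mass of the trees that restrict to $F$. Decomposing the chain at its last jump gives
$$(e^LQ)(G)=e^{-X}Q(G)+\sum_{i\text{ in a cherry of }G}x_i\,W(G-i).$$
Define $X'$ and $W'$ in the same way. For a tree $F$ on $[n]\setminus\{i\}$, set
$$\nu(F)=x_iW(F)-x_i'W'(F).$$
The hypothesis gives $\partial\nu=e^{-X'}Q'-e^{-X}Q$, which is admissible.

**Localisation.** Let $Y\subseteq[n]$ with $|Y|\ge3$. Let $C$ be a tree on $([n]\setminus Y)\cup\{*\}$, and write $C[G]$ for $C$ with $*$ replaced by $G$. Call a cherry of $C$ *outer* if it does not contain $*$. Suppose that

* no outer cherry is special, and
* $\nu(C[G]-l)=0$ for every tree $G$ on $Y$ and every leaf $l$ in an outer cherry.

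Then $\nu_C(F)=\nu(C[F])$ satisfies $\partial\nu_C(G)=\partial\nu(C[G])$. This function is admissible, so Lemma 8 can be applied to $\nu_C$.

First take $|Y|=5$ and $C=*w$, which has no outer cherry. Case 3 gives
$$\nu(Fw)=0\quad\text{for every four-leaf tree }F\text{ and every word }w\text{ of }n-5\text{ other leaves}. \tag{13}$$
In particular, $\nu$ vanishes on all caterpillars.

**The rate vectors are proportional.** Since $n\ge5$, we can fix a leaf $e\notin\alpha\cup\beta$. Let $i\ne e$. We find a caterpillar $F=w_1\cdots w_{n-2}$ on $[n]\setminus\{i,e\}$ such that $\nu$ vanishes on every tree obtained by inserting one of $i,e$ into $F$.

Write $\{j,j'\}=\{i,e\}$, where $j$ is the inserted leaf. Equation (13) covers every insertion except those that make $j$ the sibling of some $w_r$ with $r\ge4$. Call that tree $F_{j,r}$. If $n=5$ there is no such tree, and any $F$ works. Let $n\ge6$.

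* *Suppose $i$ lies in at most one distinct special pair.* Let $w_3$ be its partner in that pair, if it has one, and any leaf of $[n]\setminus\{i,e\}$ otherwise. At least three leaves remain, so we can choose $w_1w_2$ non-special. Let $C$ be $F_{j,r}$ with the subtree $w_1w_2$ replaced by $*$, and let $Y=\{w_1,w_2,j'\}$. This set contains no special pair. The only outer cherry is $jw_r$, which is non-special. Deleting either of its leaves from $C[G]$ gives a caterpillar. Case 1 gives $\nu(F_{j,r})=0$.

* *Suppose $\alpha=ib$ and $\beta=ic$ with $b\ne c$.* Take $w_1w_2=bc$. Let $C$ be $F_{j,r}$ with the subtree $w_1w_2w_3$ replaced by $*$, and let $Y=\{w_1,w_2,w_3,j'\}$. Again the only outer cherry is $jw_r$, which is non-special. Deleting either of its leaves from $C[G]$ gives a tree covered by (13). Case 2 gives $\nu(F_{j,r})=0$.

Summing $\nu$ over all insertions of $e$ into $F$, and separately over all insertions of $i$, gives
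$$x_iW(F)=x_i'W'(F),\qquad x_eW(F)=x_e'W'(F).$$
Hence $x_i'/x_i=x_e'/x_e$ for every $i$. That is, $L'=\rho L$ for some $\rho>0$.

**The scale is determined.** By symmetry assume $\rho\ge1$. Since $e^L$ is invertible, $Q=e^{(\rho-1)L}Q'$. If $\rho>1$, the right side has full support, whereas $Q$ has an almost sure cherry. So $\rho=1$, $x=x'$ and $Q=Q'$. ∎
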